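\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\tu}{\widetilde u}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Uniqueness and nonuniqueness for ion transport]{Uniqueness and nonuniqueness for a degenerate cross-diffusion system for ion transport}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Poisson-Nernst-Planck system with size exclusion and mixed Dirichlet-Neumann boundary conditions is known to have global bounded weak solutions. It is shown that, for equal diffusion coefficients, they are unique in the whole class in which they exist. The valences and the space dimension are arbitrary, the initial data are only measurable, and the solvent may be absent initially; the insulating boundary and the external potentials are assumed to be regular. For a solvent concentration bounded from below, Lipschitz stability is proved for nearly equal diffusion coefficients on Lipschitz domains. A restriction on the diffusion coefficients is necessary: if their ratio is large, uniqueness fails already for two species in one space dimension, with uniformly positive initial data that are smooth except at one point. The proofs use a weighted duality method and a self-similar construction based on homogenization.
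\end{abstract}

\keywords{Ion transport, cross diffusion, uniqueness of weak solutions, duality method, nonuniqueness, homogenization.}

\subjclass[2020]{35K51, 35K65, 35A02, 35Q92.}

\maketitle

\section{Introduction}

Ions in a narrow channel compete for space. The model of \cite{BDPS10,BSW12} accounts for this by mobilities that are proportional to the volume fraction of the solvent. Gerstenmayer and J\"ungel \cite{GeJu18} proved that the resulting cross-diffusion system has global bounded weak solutions. This paper addresses the question whether these solutions are determined by their data. The answer depends on the diffusion coefficients, even in one space dimension.

\subsection{Model equations}

The ion concentrations $u=(u_1,\ldots,u_n)$, the solvent concentration $u_0=1-\sum_{i=1}^nu_i$, and the electric potential $\Phi$ solve
\begin{align}
 &\pa_tu_i=\diver J_i,\quad J_i=D_i(u_0\na u_i-u_i\na u_0+u_0u_iE_i),\quad E_i=\na(\beta z_i\Phi+W_i), \label{1.eq}\\
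 &-\lambda^2\Delta\Phi=\sum_{i=1}^nz_iu_i+f \label{1.poi}
\end{align}
in $\Omega\times(0,T)$. Here $D_i$ are the diffusion coefficients, $z_i$ the valences, $W_i$ external potentials, and $f$ is a permanent charge. The boundary and initial conditions are
\begin{equation}\label{1.bc}
 J_i\cdot\nu=\na\Phi\cdot\nu=0\ \mbox{on }\Gamma_N,\qquad u=u^D,\ \Phi=\Phi^D\ \mbox{on }\Gamma_D,\qquad u(\cdot,0)=u^0.
\end{equation}
The concentrations take values in the closure of $\DD=\{u\in(0,1)^n:\sum_iu_i<1\}$.

The existence theorem of \cite{GeJu18} holds for all $D_i$ and $z_i$. The uniqueness theorem of that paper requires $D_i=1$, identical valences, and the additional regularity $u_i\in L^2(0,T;H^1(\Omega))$, $\Phi\in L^\infty(0,T;W^{1,q}(\Omega))$ with $q>d$. In particular, it excludes mixtures of cations and anions. Its proof, like those in \cite{ChJu18,ZaJu17}, first treats a closed system for the total density and then applies the method of Gajewski \cite{Gaj94} to each species. There is no such closed system if the fields $E_i$ differ. For the general model, numerical schemes are known to converge along subsequences \cite{BeEy26,CHM24}.

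Weak-strong uniqueness has been proved for related volume-filling systems \cite{HeJu25,HoBu22,JuMa23}, and strong solutions are unique when all species exchange positions at nearly equal rates \cite{BBEP20}. Nonuniqueness was recently found for two species with a common pressure and different drifts \cite{CJSY26,ElPa26}. In those examples, the diffusion matrix has rank one and the initial data are segregated.

\subsection{Key ideas of the analysis}

Let $D_i=1$, and let $a$ be the mean of the solvent concentrations of two solutions. The differences of the ion concentrations satisfy linear equations whose adjoint is
$$
 -\pa_t\phi=a\Delta\phi+2\na a\cdot\na\phi+g.
$$
For measurable data, $\na a$ has the critical size $t^{-1/2}$, so Gronwall's lemma does not apply. However, this drift cancels in the evolution of $\int_\Omega(1-a)\phi^2dx$, which gives a bound for $a(1-a)|\na\phi|^2$. We prove that the drift is small, on the critical scale, wherever $a(1-a)$ is small. Together, these facts bound $\na\phi$ without a degenerate factor, and the coupling through the fields becomes a lower-order term.

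For the counterexample, we use thin alternating layers of a slow and a fast species. Such a laminate is a barrier for the solvent. It dissolves when $\int_0^tu_0\,ds$ reaches a threshold. We place barriers of geometrically decreasing size next to a reservoir that is poor in solvent. If one barrier dissolves early, the next one is drained and survives for a long time. It then keeps the solvent around the third barrier, which dissolves early. The barriers accumulate at the reservoir, so there is no first one, and both alternating patterns occur.

\subsection{Main results}

We work under the following assumptions, which are essentially those of \cite{GeJu18}.
\begin{itemize}
\item[(A1)] Domain: $\Omega\subset\R^d$ ($d\ge1$) is a bounded Lipschitz domain, $\Gamma_D\subset\pa\Omega$ is closed and has positive measure, and $\Gamma_N=\pa\Omega\setminus\Gamma_D$.
\item[(A2)] Parameters: $T,D_i,\beta,\lambda>0$ and $z_i\in\R$.
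\item[(A3)] Given functions: $f\in L^\infty(\Omega)$ and $W_i,\Phi^D\in H^1(\Omega)\cap L^\infty(\Omega)$ satisfy $-\lambda^2\Delta\Phi^D=f$, $W_i=0$ on $\Gamma_D$, and $\na W_i\cdot\nu=\na\Phi^D\cdot\nu=0$ on $\Gamma_N$.
\item[(A4)] Data: $u^0:\Omega\to\overline\DD$ is measurable, and $u^D\in H^1(\Omega;\R^n)$ takes values in a compact subset of $\DD$.
\end{itemize}
Let $H_D^1$ be the space of functions in $H^1(\Omega)$ that vanish on $\Gamma_D$. A {\em weak solution} is a pair $(u,\Phi)$ such that $u$ takes values in $\overline\DD$,
$$
 u_0^{1/2},\ u_0^{1/2}u_i\in L^2(0,T;H^1(\Omega)),\quad \pa_tu_i\in L^2(0,T;(H^1_D)'),\quad \Phi-\Phi^D\in L^2(0,T;H^1_D),
$$
and \eqref{1.eq}-\eqref{1.poi} hold for test functions in $L^2(0,T;H^1_D)$. The expression $u_0\na u_i-u_i\na u_0$ is read as $\na(u_0u_i)-2u_i\na u_0$. The Dirichlet conditions are imposed on $u_0$ and $u_0^{1/2}u_i$, and the initial condition holds in $(H^1_D)'$. By \cite[Theorem 1]{GeJu18}, a weak solution exists if $u^0(x)\in\DD$ a.e.

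For the first result, we set $\delta(x)=\operatorname{dist}(x,\Gamma_D)$ and add two conditions on the device.
\begin{itemize}
\item[(B1)] Geometry: There is $c>0$ with the following properties. For $x\in\Gamma_D$ and $0<r\le1$, some $y\in\Gamma_D\cap B_r(x)$ satisfies $B_{cr}(y)\cap\Gamma_N=\emptyset$. For $x\in\Gamma_N$, the set $\Omega\cap B_{c\delta(x)}(x)$, dilated to unit size, is the region above a graph of $C^3$ norm at most $1/c$.
\item[(B2)] Potentials: $W_i\in C^{1,\alpha}(\overline\Omega)$ for some $\alpha>0$, and $\Phi^D|_{\Gamma_D}$ is Lipschitz continuous.
\end{itemize}
The two boundary parts may meet. For instance, (B1) holds for intervals and for channels with a smooth insulating wall and contacts at the ends.

\begin{theorem}[Uniqueness of weak solutions]\label{thm.unique}
Let (A1)-(A4), (B1)-(B2) hold and let $D_1=\cdots=D_n$. Then \eqref{1.eq}-\eqref{1.bc} has at most one weak solution, and hence exactly one if $u^0(x)\in\DD$ a.e. For every $\tau\in(0,T)$, the solution satisfies $\inf_{\Omega\times(\tau,T)}u_0>0$ and $u_i\in L^2(\tau,T;H^1(\Omega))$.
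\end{theorem}

Nothing is required of the valences, the initial data, or the solution beyond the definition. If the solvent concentration is bounded from below, we can admit rough domains and unequal diffusion coefficients.

\begin{theorem}[Stability]\label{thm.stab}
Let (A1)-(A4) hold and $q>\max\{d,2\}$. For every $m\in(0,1)$, there exists $\eps_0>0$, depending only on $m$ and $n$, with the following property. Let $\max_iD_i\le(1+\eps_0)\min_iD_i$, and let $u$, $\tu$ be weak solutions with initial data $u^0$, $\tu^0$, with $u_0,\tu_0\ge m$, and with fields $E_i,\widetilde E_i\in L^\infty(0,T;L^q(\Omega))$. Then
$$
 \|u(t)-\tu(t)\|_{L^2(\Omega)}\le Ce^{Ct}\|u^0-\tu^0\|_{L^2(\Omega)},\quad 0\le t\le T,
$$
where $C$ depends on the solutions only through $m$ and the norms of the fields.
\end{theorem}

It is enough to assume a positive lower bound for the solvent at $t=0$. Lemma \ref{lem.bounds} then provides $m$ in terms of the data, $T$, and the norms of the fields, uniformly for $1\le D_i\le2$.

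One might expect uniqueness for all diffusion coefficients, at least in the one-dimensional setting used for channel simulations. This is false.

\begin{theorem}[Nonuniqueness of weak solutions]\label{thm.non}
There is an absolute constant $R$ with the following property. Let $\Omega=(0,1)$, $\Gamma_D=\{0\}$ or $\{0,1\}$, $n=2$, and $D_2\ge RD_1$, and let (A2)-(A3) hold with Lipschitz continuous $W_i$. Then there exist a constant $u^D\in\DD$ and $u^0\in C^\infty((0,1];\R^2)$, with values in a compact subset of $\DD$, such that \eqref{1.eq}-\eqref{1.bc} has two weak solutions that differ on every time interval $(0,t)$.
\end{theorem}

\begin{remark}\rm
1.~On an initial time interval, both solutions in Theorem \ref{thm.non} have a uniformly positive solvent concentration, bounded fields, and gradients in $L^2$. Thus the failure of uniqueness is not due to the degeneracy. The example extends to cylinders in any dimension, by adding dummy variables, and to any $n\ge2$, by splitting a species into identical ones.

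2.~We do not determine the critical ratio of the diffusion coefficients, and our constant $R$ is very large. If the initial solvent concentration is not bounded from below, we do not prove uniqueness for nearly equal $D_i$ or for insulating boundaries with corners.
\qed
\end{remark}

Theorems \ref{thm.unique}, \ref{thm.stab}, and \ref{thm.non} are proved in Sections \ref{sec.unique}, \ref{sec.stab}, and \ref{sec.non}, respectively. The Appendix contains entropy inequalities and the resulting bounds for the solvent.

\section{Uniqueness of weak solutions}\label{sec.unique}

We prove Theorem \ref{thm.unique}. After rescaling time, $D_i=1$. In this section, the constants do not depend on the solutions or on the initial datum, and $\int$ denotes the integral over $\Omega$. Summation of \eqref{1.eq} gives
\begin{equation}\label{2.u0}
 \pa_tu_0=\Delta u_0-\diver B,\qquad B=u_0b,\quad b=\sum_{i=1}^nu_iE_i.
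\end{equation}
Note that $|B|\le u_0(1-u_0)|E|$, where $|E|=\max_i|E_i|$.

{\em Step 1: Linear estimates.} We use two known results, which hold under (A1) and the first part of (B1) and are elementary if $d=1$. The first one is Hardy's inequality $\|\phi/\delta\|_{L^2}\le C\|\na\phi\|_{L^2}$ for $\phi\in H^1_D$ \cite[Theorem 3.2]{EHR15}. Applying it to a cutoff of $\phi$ and using the Poincar\'e inequality on balls centered on $\Gamma_D$, we find $K\ge1$ such that
\begin{equation}\label{2.hardy}
 \int_{\{\delta<r\}}\frac{\phi^2}{\delta^2}dx\le C\int_{\{\delta<Kr\}}|\na\phi|^2dx,\quad \phi\in H^1_D,\ r>0.
\end{equation}
The second one is the De Giorgi-Nash theory for the Laplacian with mixed boundary conditions \cite{ElRe15}. Solutions in $H^1_D$ of $-\Delta\psi=f_0+\diver f_1$ with bounded $f_0$, $f_1$ are H\"older continuous on $\overline\Omega$, and the heat kernel $G_t(x,y)$ satisfies Gaussian upper bounds and Gaussian H\"older bounds. Since the kernel vanishes on $\Gamma_D$, we have, after decreasing $\alpha\in(0,1)$,
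\begin{equation}\label{2.heat}
 (e^{t\Delta}1)(x)\le C(\delta(x)/\sqrt t)^\alpha,\quad 0<t\le1.
\end{equation}
Moreover, $\Phi(t)$ is bounded in $C^\alpha(\overline\Omega)$. Caccioppoli's inequality and local $W^{2,p}$ estimates, in the interior and at $\Gamma_N$, then yield
\begin{equation}\label{2.E}
 \int_{\Omega\cap B_r(x)}|E|^2dy\le Cr^{d-2+2\alpha},\qquad
 |E_i(x)|+\delta(x)^\alpha[E_i]_{C^\alpha(\Omega\cap B_{\delta(x)/2}(x))}\le C\delta(x)^{\alpha-1}.
\end{equation}

{\em Step 2: Estimates for the solvent.}

\begin{lemma}[Pointwise bounds]\label{lem.solv}
There exist $m,c_0,T_0\in(0,1)$ such that, with $\ell(x,t)=\min\{\delta(x),c_0\sqrt t\}$, every weak solution satisfies for $0<t\le T_0$:
\begin{enumerate}
\item[(i)] $m\le u_0\le1-m$ on $\{\delta\le Kc_0\sqrt t\}$;
\item[(ii)] $u_0$ has a positive lower bound on $\Omega\times(\tau,T_0)$ for every $\tau>0$;
\item[(iii)] $\ell|\na u_0|\le C(u_0(1-u_0))^{3/4}$.
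\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $m$ with $2m\le1-\sum_iu_i^D\le1-2m$. Write $u_0=h+w$, where $h$ solves the heat equation with the initial and Dirichlet data of $u_0$ and homogeneous Neumann data, and
$$
 w(x,t)=\int_0^t\int\na_yG_{t-s}(x,y)\cdot B(y,s)\,dyds.
$$
By comparison, $h$ and $1-h$ are not smaller than $2m(1-e^{t\Delta}1)$. The Gaussian bound and Caccioppoli's inequality give
$$
 \int_\tau^{2\tau}\int|\na_yG_s(x,y)|^2e^{c|x-y|^2/\tau}dyds\le C\tau^{-d/2},
$$
while \eqref{2.E} gives $\int|B|^2e^{-c|x-y|^2/\tau}dy\le C\tau^{d/2-1+\alpha}$. By the Cauchy-Schwarz inequality and summation over $\tau=2^{-j}t$, we obtain $|w|\le Ct^{\alpha/2}$. In view of \eqref{2.heat}, claim (i) holds for small $c_0$ and $T_0$.

(ii) Fix $(x,t)$ with $x\in\overline\Omega\setminus\Gamma_D$. Move this point to the origin and rescale parabolically by a small fixed multiple of $\ell(x,t)$. By \eqref{2.E}, the rescaled fields are bounded in $L^\infty_tC^\alpha_x$. Near $\Gamma_N$, we pass to normal coordinates and reflect $u$ and the potentials evenly. The fields remain H\"older continuous because $E_i\cdot\nu=0$. The equations then hold in the full cylinder $Q_1$, where $Q_r=B_r\times(-r^2,0]$, with respect to a uniformly Lipschitz, time-independent metric. This metric does not affect the local estimates used below \cite{LSU68,Lie96}, and we suppress it.

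Both $y=u_0$ and $y=1-u_0$ take values in $[0,1]$ and solve
$$
 \pa_ty=\Delta y\mp\diver B,\qquad |B|\le Cy.
$$
Hence $y$ is bounded in $C^{\alpha,\alpha/2}(Q_{3/4})$, $\na y$ is bounded in $L^q(Q_{3/4})$ for all $q<\infty$, and $y$ satisfies Harnack's inequality. A zero of $y$ would propagate to all of $\Omega$ at earlier times, contradicting (i). Thus $y>0$, and (ii) follows from (i) by compactness.

(iii) We show first that $B$ is H\"older continuous in space. Let $(x,s)\in Q_{1/2}$ and $\mu=u_0(x,s)$. Then $\mu/2\le u_0\le2\mu$ in the backward cylinder of radius $r=c\mu^{1/\alpha}$ with top $(x,s)$. There, $u_i$ has a square integrable gradient and solves $\pa_tu_i=\diver(u_0\na u_i+F)$, where $F=-u_i\na u_0+u_0u_iE_i$ is bounded in every $L^q$. Scale $B_{r\sqrt\mu}(x)\times(s-r^2,s]$ to unit size. The equation becomes uniformly parabolic, and the norm of the source is bounded by a power of $1/\mu$. The De Giorgi-Nash estimate provides $\alpha'\in(0,\alpha]$ and $N\ge1$ such that
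$$
 |u_i(x',s)-u_i(x,s)|\le\min\{1,C\mu^{-N}|x'-x|^{\alpha'}\}\le C\mu^{-1}|x'-x|^{\gamma},\quad\gamma=\alpha'/N.
$$
This holds for $|x'-x|\le r\sqrt\mu/2$ and, if $N$ is large enough, trivially for all other $x'$. Multiplying by $\mu=u_0(x,s)$, we see that $u_0u_i$, and hence $B$, is bounded in $L^\infty_tC_x^\gamma(Q_{1/2})$.

Now let $y\in\{u_0,1-u_0\}$, $\mu=y(0,0)$, and $M(r)=\sup_{Q_r}y$ for $r\le1/4$. By Harnack's inequality, $y\le C_\tau\mu$ on $B_{r/2}\times[-r^2/4,-\tau r^2]$. On the rest of $Q_{r/2}$, the H\"older estimate in time gives $y\le C_\tau\mu+C\tau^{\alpha/2}M(r)$. For a fixed small $\tau$, it follows that
$$
 M(r/2)\le\tfrac1{16}M(r)+C\mu,\quad\mbox{and therefore}\quad M(r)\le C(r^4+\mu).
$$
Take $r=\mu^{1/4}/4$. Then $|B|\le C\mu$ in $Q_r$ and, by interpolation, $[B]_{C_x^{\gamma/4}(Q_r)}\le C\mu^{3/4}$. The Schauder estimate for equations in divergence form requires H\"older continuity of the source only in space (see, e.g., \cite{DoZh15}). It yields
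$$
 |\na y(0,0)|\le C\big(M(r)/r+\|B\|_{L^\infty(Q_r)}+[B]_{C_x^{\gamma/4}(Q_r)}\big)\le C\mu^{3/4}.
$$
We use this for both choices of $y$ and scale back.
\end{proof}

{\em Step 3: The dual problem.} Let $u$, $\tu$ be weak solutions with the same data, and let $T\le T_0$. Set
$$
 a=\tfrac12(u_0+\tu_0),\quad\rho=1-a,\quad\bar u_i=\tfrac12(u_i+\tu_i),\quad\bar B=\tfrac12(B+\widetilde B),\quad v_i=u_i-\tu_i\ \ (0\le i\le n).
$$
Since $s(1-s)$ is concave, Lemma \ref{lem.solv} and \eqref{2.E} imply that, for every $\eps>0$,
\begin{equation}\label{2.key}
 \frac{\ell^2|\na a|^2}{a}\le C(a\rho)^{1/2}\le\eps+C_\eps a\rho,\qquad
 |E|+|\widetilde E|+\frac{|\bar B|}{a\rho}\le\frac{Ct^{\alpha/2}}{\ell}.
\end{equation}
Let $g\in C_c^\infty(\Omega\times(0,T))$, $0<\tau<T/2$, and $0<\eta<c_0\sqrt\tau$. Define $V_\eta=C_1\delta^{-2}1_{\{\delta<\eta\}}$, where $C_1$ is the uniform bound for $\ell^2|\na a|^2/a$. Consider
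\begin{equation}\label{2.dual}
 -\pa_t\phi=\diver(a\na\phi)+\na a\cdot\na\phi-V_\eta\phi+g\quad\mbox{in }\Omega\times(\tau,T),\qquad\phi(T)=0,
\end{equation}
with homogeneous mixed boundary conditions. The associated bilinear form is bounded on $H^1_D$ by Hardy's inequality. It satisfies G\aa rding's inequality, because $a$ is bounded from below and $V_\eta-|\na a|^2/(2a)\ge-C_\eta$. Thus there is a solution $\phi\in L^2(\tau,T;H^1_D)\cap H^1(\tau,T;(H^1_D)')$. Away from $\Gamma_D$, the function $a$ is Lipschitz continuous in $x$, so $\pa_t\phi$ and $\na^2\phi$ are square integrable there, up to $\Gamma_N$.

\begin{lemma}[Dual estimates]\label{lem.dual}
If $T_0$ is sufficiently small then, uniformly in $\tau$ and $\eta$,
$$
 \int_\tau^Tt^{1/2}\int\big(|\na\phi|^2+\ell^2a|\Delta\phi|^2\big)dxdt\le C\int_0^Tt^{1/2}\int\frac{\ell^2g^2}{a}dxdt,\qquad
 \int_\tau^T\int|\na\phi|^2dxdt\le C(g).
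$$
\end{lemma}

\begin{proof}
Set $y=\int\rho\phi^2$, $\Pi=\int a\rho|\na\phi|^2$, and $G=\int\ell^2g^2/a$. Lemma \ref{lem.solv}(i) and \eqref{2.hardy} give
\begin{equation}\label{2.loc}
 \int_{\{\delta<c_0\sqrt t\}}\Big(|\na\phi|^2+\frac{\phi^2}{\delta^2}\Big)dx\le C\Pi,\qquad\int\frac{\rho\phi^2}{\ell^2}\le C\Big(\Pi+\frac yt\Big).
\end{equation}
We test $\pa_t\rho=-\diver(\na a-\bar B)$ with $\phi^2$ and \eqref{2.dual} with $\rho\phi$. This is justified by a cutoff near $\Gamma_D$. Indeed, $|\na a|+|\bar B|\le C_\tau/\delta$, so the cutoff errors vanish in the limit by Hardy's inequality. The terms containing $\phi\na a\cdot\na\phi$ have the total coefficient $2(1-a-\rho)=0$. Hence, by \eqref{2.key} and \eqref{2.loc},
\begin{align*}
 y'&=2\Pi-2\int\phi\bar B\cdot\na\phi+2\int\rho V_\eta\phi^2-2\int\rho g\phi\\
 &\ge2\Pi-Ct^{\alpha/2}(\Pi+y/t)-CG^{1/2}(\Pi+y/t)^{1/2}.
\end{align*}
For small $T_0$, this gives $(t^{1/2}y)'\ge t^{1/2}(\Pi-CG)$. At times preceding the support of $g$, it also gives $y'\ge\Pi-Ct^{\alpha/2-1}y$, where the coefficient is integrable. Integrating backward from $y(T)=0$, we obtain
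\begin{equation}\label{2.Pi}
 \int_\tau^Tt^{1/2}\Pi\,dt\le C\int_0^Tt^{1/2}G\,dt,\qquad\int_\tau^T\Pi\,dt\le C(g).
\end{equation}

Next, write \eqref{2.dual} as $-\pa_t\phi=a\Delta\phi+h$ with $h=2\na a\cdot\na\phi-V_\eta\phi+g$, and multiply by $\diver(\ell^2\na\phi)$. To be precise, we replace $\delta$ by $(\delta-\eps)_+$ in the definition of $\ell$ and let $\eps\to0$ after the time integration. The function $Z=\int\ell^2|\na\phi|^2$ satisfies
\begin{align*}
 Z'&=c_0^2\int_{\{\delta>c_0\sqrt t\}}|\na\phi|^2dx+2\int(a\Delta\phi+h)(\ell^2\Delta\phi+2\ell\na\ell\cdot\na\phi)\\
 &\ge c_0^2\int|\na\phi|^2+\int\ell^2a|\Delta\phi|^2-C\int\frac{\ell^2h^2}{a}-C\Pi,
\end{align*}
since $\na\ell=0$ on $\{\delta>c_0\sqrt t\}$. By \eqref{2.key} and \eqref{2.loc},
$$
 \int\frac{\ell^2h^2}{a}\le C\eps\int|\na\phi|^2+C_\eps\Pi+CG.
$$
We fix a small $\eps$ and integrate over $(\tau,T)$, once with the weight $t^{1/2}$ and once without it. As $Z(T)=0$ and $(t^{1/2}Z)'\ge t^{1/2}Z'$, the lemma follows from \eqref{2.Pi}.
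\end{proof}

{\em Step 4: Estimates for the difference.} Let $R_i=u_0u_iE_i-\tu_0\tu_i\widetilde E_i$ and
\begin{align*}
 X&=\int_0^Tt^{-1/2}\int\frac{a}{\ell^2}\sum_{i=1}^nv_i^2\,dxdt,\qquad
 Q(t)=\int\Big(a|b-\widetilde b|^2+\sum_{i=1}^n|R_i|^2\Big)dx,\\
 Y&=\int_0^Tt^{-1/2}\int\Big(|\na v_0|^2+\frac{v_0^2}{a\ell^2}+\sum_{i=1}^n|R_i|^2\Big)dxdt.
\end{align*}
The function $Q$ is bounded. We claim that
\begin{equation}\label{2.chain}
 Y\le C\int_0^Tt^{-1/2}Q\,dt,\qquad X\le CY,\qquad\int_0^Tt^{-1/2}Q\,dt\le C(T^\alpha+T^{1/2})(X+Y).
\end{equation}

For the first inequality, we test $\pa_tv_0=\Delta v_0-\diver\sum_iR_i$ with $v_0$ and find that $\int_0^t\|\na v_0\|_{L^2}^2ds\le C\int_0^tQ\,ds$. Furthermore, let $\omega=v_0/(2a)\in[-1,1]$. For $t>0$, Lemma \ref{lem.solv}(ii) allows us to compute from \eqref{2.u0} that
$$
 \frac{d}{dt}\int\frac{v_0^2}{2a}=-4\int a|\na\omega|^2+2\int a(1-\omega^2)\na\omega\cdot(b-\widetilde b)\le\frac Q4.
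$$
Since $v_0^2/(2a)\le|v_0|\to0$ in $L^1(\Omega)$ as $t\to0$, we have $\int(v_0^2/a)(t)\le\int_0^tQ\,ds$. By Lemma \ref{lem.solv}(i), $v_0^2/(a\ell^2)\le Cv_0^2/(at)+Cv_0^2/\delta^2$. Hardy's inequality and Fubini's theorem now give the first inequality. In particular, $Y<\infty$.

For the second one, fix $i\ge1$. By Lemma \ref{lem.solv}(ii), $v_i\in L^2(\tau,T;H^1_D)$, and
$$
 J_i-\widetilde J_i=a\na v_i-v_i\na a+\na(\bar u_iv_0)-2\bar u_i\na v_0+R_i.
$$
Let $\chi(t)$ increase linearly from $0$ to $1$ on $[\tau,2\tau]$ and equal $1$ afterwards. We test the equation for $v_i$ with $\chi\phi$ and \eqref{2.dual} with $\chi v_i$:
\begin{align*}
 \int_\tau^T\chi\int gv_i\,dxdt&=\int_\tau^T\chi\int\big(\bar u_iv_0\Delta\phi+(2\bar u_i\na v_0-R_i)\cdot\na\phi\big)dxdt\\
 &\quad+\int_\tau^T\chi\int V_\eta\phi v_i\,dxdt+\frac1\tau\int_\tau^{2\tau}\int v_i\phi\,dxdt.
\end{align*}
The integration by parts leading to $\Delta\phi$ is allowed, since $\bar u_iv_0\in H^1_D$ and $\delta\Delta\phi\in L^2$. By Hardy's inequality and Lemma \ref{lem.dual}, the term with $V_\eta$ is bounded by $C(g)\|v_i/\delta\|_{L^2(\{\delta<\eta\}\times(\tau,T))}$, which tends to zero as $\eta\to0$. Because $v_i(0)=0$, the last term is bounded by $C(g)\|\pa_tv_i\|_{L^2(0,2\tau;(H^1_D)')}$, which tends to zero as $\tau\to0$. Therefore, Lemma \ref{lem.dual} yields
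$$
 \Big|\int_0^T\int gv_i\,dxdt\Big|^2\le CY\int_0^Tt^{1/2}\int\frac{\ell^2g^2}{a}dxdt.
$$
Since $g$ is arbitrary, $X\le CY$.

For the third inequality, we infer from \eqref{2.key} and $\tu_0\le2a$ that
\begin{equation}\label{2.Q}
 Q\le Ct^\alpha\int\ell^{-2}\Big(v_0^2+a\sum_{i=1}^nv_i^2\Big)+C\|\na(\Phi-\widetilde\Phi)\|_{L^2}^2.
\end{equation}
Let $\Psi_i\in H^1_D$ solve $-\Delta\Psi_i=v_i$ with mixed boundary conditions, so that $\lambda^2(\Phi-\widetilde\Phi)=\sum_iz_i\Psi_i$. Testing with $\Psi_i$ and using $|\na a|\le C\sqrt a/\ell$, we find that
\begin{align*}
 \frac12\frac{d}{dt}\|\na\Psi_i\|_{L^2}^2&=-\int(av_i+\bar u_iv_0)v_i+\int(2v_i\na a+2\bar u_i\na v_0-R_i)\cdot\na\Psi_i\\
 &\le\int\frac{v_0^2}{4a}+C\big(\|\sqrt a\,v_i/\ell\|_{L^2}+\|\na v_0\|_{L^2}+\|R_i\|_{L^2}\big)\|\na\Psi_i\|_{L^2}.
\end{align*}
Thus $\sup_t\|\na\Psi_i\|_{L^2}^2\le C(X+Y)$. Inserting this into \eqref{2.Q} completes the proof of \eqref{2.chain}.

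By \eqref{2.chain}, $X+Y$ is finite, and it vanishes if $T$ is smaller than a constant that does not depend on the initial datum. Then $u=\tu$ on $(0,T)$, since $a>0$. Weak solutions are weakly continuous in $L^2(\Omega)$ and can be restarted at any time. Hence uniqueness and the lower bound in Lemma \ref{lem.solv}(ii) extend to every finite time interval. The lower bound implies that $u_i\in L^2(\tau,T;H^1(\Omega))$. Theorem \ref{thm.unique} is proved.

\section{Stability for nearly equal diffusion coefficients}\label{sec.stab}

We prove Theorem \ref{thm.stab}, assuming without loss of generality that $1\le D_i\le1+\eps_0$. We keep the notation $a$, $\bar u_i$, $v_i$ and set
$$
 v=(v_1,\ldots,v_n),\qquad\Gamma=|\na u|+|\na\tu|,\qquad j_i=u_0\na u_i-u_i\na u_0.
$$
Since $u_0,\tu_0\ge m$, the function $\Gamma$ is square integrable. For smooth $G(u,\tu)$, let
$$
 \mathcal P[G]=\sum_{i=1}^n\big(\na(\pa_{u_i}G)\cdot j_i+\na(\pa_{\tu_i}G)\cdot\widetilde j_i\big).
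$$
Recall that $\sum_ij_i=-\na u_0$ and $j_i-\widetilde j_i=a\na v_i-v_i\na a+v_0\na\bar u_i-\bar u_i\na v_0$.

{\em Step 1: A strictly dissipated distance.} In this step, the constants depend only on $m$ and $n$. Define $g>0$ on $[m,1]$ by $g(m)=1$ and
$$
 \frac{g'(a)}{g(a)}=\frac{\log(a/m)}{N(a)},\qquad N(a)=1+(1-a)\log(a/m)\ge1.
$$
Then
\begin{align*}
 \mathcal P[g(a)|v|^2]&=\sum_{i=1}^n\Big(2ag|\na v_i|^2+2\big((1+a)g'-g\big)v_i\na a\cdot\na v_i+(g''-2g')v_i^2|\na a|^2\Big)\\
 &\quad+2\sum_{i=1}^n\na(gv_i)\cdot(v_0\na\bar u_i-\bar u_i\na v_0).
\end{align*}
The function $y=g'/g$ satisfies $y'-y^2=1/(aN^2)$ and $1-(1-a)y=1/N$. Hence the determinant of the quadratic form in the first line is
$$
 2ag(g''-2g')-\big((1+a)g'-g\big)^2=g^2\big(2a(y'-y^2)-(1-(1-a)y)^2\big)=g^2/N^2>0.
$$
It follows that
$$
 \mathcal P[g(a)|v|^2]\ge c\big(|\na v|^2+|v|^2|\na a|^2\big)-C\big(|\na v_0|^2+v_0^2\Gamma^2\big).
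$$
The missing terms are gained by multiplying with a convex entropy, a device also used in \cite{Bot26}. The function $H=|u|^2+|\tu|^2+(u_0^2+\tu_0^2)/m$ satisfies $\mathcal P[H]\ge c\Gamma^2$. By the product rule and Young's inequality,
\begin{align*}
 \mathcal P[H|v|^2]&\ge c|v|^2\Gamma^2-C\big(|\na v|^2+|v|^2|\na a|^2+v_0^2\Gamma^2\big),\\
 \mathcal P[Hv_0^2]&\ge cv_0^2\Gamma^2-C|\na v_0|^2,\qquad\mathcal P[v_0^2]=2|\na v_0|^2.
\end{align*}
Choose successively $\eta$ small, $K_1$ large, and $K_2$ large. Then $G=(g(a)+\eta H)|v|^2+(K_1H+K_2)v_0^2$ satisfies
$$
 c|v|^2\le G\le C|v|^2,\qquad\mathcal P[G]\ge c\Theta^2,\quad\mbox{where }\Theta=|\na v|+|v|\Gamma.
$$

{\em Step 2: The perturbation.} The first derivatives of $G$ vanish on $\Gamma_D$, so they are admissible test functions. The chain rule in time follows by Steklov averaging. The remainders $F_i=J_i-j_i$ satisfy
$$
 |\widetilde F_i|\le C(\eps_0\Gamma+|\widetilde E|),\qquad|F_i-\widetilde F_i|\le C(\eps_0\Theta+|v||\widetilde E|+|E-\widetilde E|).
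$$
They enter the balance for $G$ through
$$
 \na(\pa_{u_i}G)\cdot(F_i-\widetilde F_i)+\na(\pa_{u_i}G+\pa_{\tu_i}G)\cdot\widetilde F_i.
$$
Since $G$ is a quadratic form in $v$ with smooth coefficients, the two gradients are bounded by $C\Theta$ and $C|v|\Theta$, respectively. For small $\eps_0=\eps_0(m,n)$, we obtain
$$
 \frac{d}{dt}\int_\Omega G\,dx+c\int_\Omega\Theta^2dx\le C\int_\Omega\big(|v|^2|\widetilde E|^2+|E-\widetilde E|^2\big)dx.
$$
The Poisson equation gives $\|E-\widetilde E\|_{L^2}\le C\|v\|_{L^2}$. As $q>\max\{d,2\}$, the H\"older and Gagliardo-Nirenberg inequalities give $\int_\Omega|v|^2|\widetilde E|^2dx\le\eps\|\na v\|_{L^2}^2+C_\eps\|v\|_{L^2}^2$. Gronwall's lemma finishes the proof.

\section{Nonuniqueness of weak solutions}\label{sec.non}

We prove Theorem \ref{thm.non}. After rescaling time, $D_1=1$ and $D_2=1/\kappa$ with small $\kappa\le1/100$.

{\em Step 1: Change of unknowns and choice of the data.} Let $r=\kappa u_0$ and $S=1+\kappa-u_1-\kappa u_2$. The polynomial $\sigma^2-S\sigma+r$ takes the values $\kappa u_0$, $-\kappa(1-\kappa)u_2$, $(1-\kappa)u_1$ at $\sigma=0,\kappa,1$. Hence it has roots $0\le p\le\kappa\le c\le1$, and
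\begin{equation}\label{4.u}
 u_0=\frac{pc}{\kappa},\qquad u_1=\frac{(1-p)(1-c)}{1-\kappa},\qquad u_2=\frac{(\kappa-p)(c-\kappa)}{\kappa(1-\kappa)}.
\end{equation}
In the notation of the Appendix, this polynomial is $(1-\sigma)(\kappa-\sigma)\Lambda_\sigma(u)$, and the function $p(u)$ defined there equals $\min\{p,\kappa/2\}$. Set $b_1=u_1E_1+u_2E_2$ and $b_2=\kappa u_1E_1+u_2E_2$. Linear combinations of \eqref{1.eq} give
\begin{equation}\label{4.sys}
 \kappa S_t=(r_x-rb_1)_x,\qquad\kappa r_t=(Sr_x-rS_x-rb_2)_x,
\end{equation}
where $Sr_x-rS_x=c^2p_x+p^2c_x$. The fields $E_i$ are bounded independently of the solution, since $d=1$.

Fix a smooth $10$-periodic function $\psi$ with $0\le\psi\le1/2$, $\psi=0$ on $[-3,3]$, and $\psi=1/2$ on $[4,6]$. Let $\omega=(\log(1/\kappa))^{1/2}$, and let $U(y,\sigma)$ be the periodic solution to
$$
 U_\sigma=U_{yy},\qquad U(y,0)=2\kappa+\psi(y/\omega).
$$
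We write $\langle\cdot\rangle$ for the mean in $y$ and set
$$
 \bar c=\langle U\rangle\in[\tfrac1{10},\tfrac34],\qquad K_\kappa(\sigma)=\big(\kappa\bar c\,\langle U(\cdot,\sigma)^{-2}\rangle\big)^{-1}.
$$
Then, with an absolute constant $C$,
\begin{equation}\label{4.K}
 K_\kappa\ge4\kappa,\qquad K_\kappa(\sigma)\le450\kappa\ \mbox{ for }\sigma\le1,\qquad K_\kappa(\sigma)\ge C^{-1}\kappa^{-1/2}\ \mbox{ for }\sigma\ge25.
\end{equation}
The first bound follows from $U\ge2\kappa$. For $\sigma\le1$ and $|y|\le\omega$, which is one fifth of a period, the heat kernel formula gives $U\le2\kappa+e^{-\omega^2/\sigma}\le3\kappa$. This proves the second bound. Finally, every interval $[y-5\omega,y+5\omega]$ contains a unit interval on which $U(\cdot,0)\ge1/2$. Thus $U(\cdot,25)\ge C^{-1}e^{-\omega^2/4}=C^{-1}\kappa^{1/4}$, and the minimum principle gives the third bound.

We define
$$
 L=400,\quad\theta=L^{-3},\quad T_*=50L^2,\quad X=2L^2,\quad x_j=L^j,\quad F_j=[x_j,2x_j]\quad(j\in\Z).
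$$
The intervals $F_j$ are the barriers. For $0<\eps<\theta/2$, let $\chi_\eps\in C_c^\infty(1,2)$ satisfy $0\le\chi_\eps\le1$ and $\chi_\eps=1$ on $[1+\eps,2-\eps]$. For $I\in\{-1,-2,\ldots\}\cup\{-\infty\}$, the initial datum $u^{0,I}$ is given through \eqref{4.u} by
\begin{equation}\label{4.data}
 p=\eps^2\kappa,\qquad c(x)=\bar c+\sum_{I\le j\le-1}\chi_\eps\Big(\frac{x}{x_j}\Big)\Big(U\Big(\frac{x}{\eps x_j},0\Big)-\bar c\Big).
\end{equation}
The boundary datum $u^D$ is given by $(p,c)=(\theta\eps^2\kappa,\bar c)$. These data are smooth on $(0,1]$ and lie in a compact subset of $\DD$ that does not depend on $I$. For a weak solution, we set
\begin{equation}\label{4.A}
 P=\frac{p}{\eps^2\kappa},\qquad s(x,t)=\int_0^tP(x,t')dt',\qquad A_j=x_j^{-2}\min_{x\in F_j}s(x,50x_j^2).
\end{equation}
The inequality $A_j\ge25$ expresses that the barrier $F_j$ dissolves early.

{\em Step 2: A limit problem.} Let $I\in\{0,-1,\ldots\}\cup\{-\infty\}$. Consider weak solutions $P\in L^2(0,T_*;H^1(0,X))$ with $\theta\le P\le1$ of
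\begin{equation}\label{4.lim}
\begin{aligned}
 &P_t=(KP_x)_x\quad\mbox{in }(0,X)\times(0,T_*),\qquad P(0,t)=\theta,\qquad P(x,0)=1,\\
 &K=K_\kappa(s/x_j^2)\ \mbox{ on }F_j\ \ (I\le j\le2),\qquad K=\bar c/\kappa\ \mbox{ elsewhere}.
\end{aligned}
\end{equation}
No condition is imposed at $x=X$. The quantities $s$ and $A_j$ are defined from $P$ as in \eqref{4.A}.

\begin{lemma}[Alternation in the limit problem]\label{lem.lim}
Let $\kappa$ be smaller than a suitable absolute constant. If $I=0$ or $A_{-1}\ge25$, then $A_0\le1$ and $A_1\ge40$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. Let $t_0=25/L=1/16$. For $t\ge t_0$, we have $s\ge25x_j^2$ on $F_j$ whenever $I\le j\le-1$. For $j\le-2$, this follows from $\theta t_0=25L^{-4}$, and for $j=-1$ from the assumption. On $F_2$, we have $s\le T_*\le x_2^2$. By \eqref{4.K},
\begin{equation}\label{4.open}
 K\ge C^{-1}\kappa^{-1/2}\ \mbox{ on }(0,1)\times(t_0,T_*),\qquad K\le C\kappa\ \mbox{ on }F_2\times(0,T_*).
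\end{equation}
Let $\zeta$ be Lipschitz continuous with $\zeta(X)=0$. Let $y=P-\theta$, or let $y=1-P$ and $\zeta(0)=0$. The test function $y\zeta^2$ gives
\begin{equation}\label{4.en}
 \frac{d}{dt}\int_0^Xy^2\zeta^2dx+\int_0^XKP_x^2\zeta^2dx\le4\int_0^XK\zeta_x^2dx.
\end{equation}
We use piecewise linear cutoffs. Take first $y=P-\theta$ and let $\zeta$ drop from $1$ to $0$ across $F_2$. By \eqref{4.open} and the Poincar\'e inequality, there exists $t_1\in(t_0,2t_0)$ with
$$
 \int_0^1(P(x,t_1)-\theta)^2dx\le C\kappa^{1/2}.
$$

We claim that, for some absolute $\mu\in(0,1/2)$, all $h\in[\kappa,\kappa^{1/2}]$, and all $t\le T_*$,
\begin{equation}\label{4.claim}
 s(\cdot,t)\le1\ \mbox{ on }[1,1+h]\quad\Longrightarrow\quad s(\cdot,t)\le\tfrac12\ \mbox{ on }[1,1+\mu h].
\end{equation}
This is clear for $t\le t_1$, so let $t>t_1$. Since $s$ increases in time, the hypothesis implies that $K\le C\kappa$ on $[1,1+h]\times(0,t)$. Let $\zeta$ drop from $1$ to $0$ across $[1+h/2,1+h]$. Then \eqref{4.en} yields
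$$
 \int_{t_1}^t\int_0^{1+h/2}KP_x^2\,dxdt'\le C(\kappa^{1/2}+h+\kappa/h)\le C\kappa/h.
$$
For $x\in[1,1+\mu h]$ and times after $t_1$, we have $\int_0^xK^{-1}dx'\le C(\kappa^{1/2}+\mu h/\kappa)$. By the Cauchy-Schwarz inequality, $\int_{t_1}^t(P(x,t')-\theta)^2dt'\le C(\kappa^{1/2}+\mu)$. Therefore,
$$
 s(x,t)\le t_1+\theta T_*+C(\kappa^{1/2}+\mu)^{1/2}\le\tfrac18+\tfrac18+C(\kappa^{1/2}+\mu)^{1/2},
$$
which proves \eqref{4.claim} for small $\mu$ and $\kappa$.

As $P\le1$, the conclusion of \eqref{4.claim} implies that $s\le1$ on $[1,1+\mu h]$ up to time $t+1/2$. We start from $t=0$, $h=\kappa^{1/2}$ and iterate $2T_*$ times. For small $\kappa$, the final length $h_*=\mu^{2T_*}\kappa^{1/2}$ is not smaller than $\kappa$. We obtain $s\le1$ on $[1,1+h_*]\times[0,T_*]$, and in particular $A_0\le1$.

Now take $y=1-P$ and let $\zeta$ rise across $[1,1+h_*]$ and drop across $F_2$. Since $y(\cdot,0)=0$, \eqref{4.en} gives
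$$
 \sup_{t\le T_*}\int_2^{L^2}y^2dx\le C\kappa/h_*\le C\kappa^{1/2}.
$$
In $(2,4)$ and $(3L-1,3L+1)$, the function $y$, extended by zero to $t<0$, is a bounded solution of a heat equation with constant diffusivity. Hence $|y_x|\le C$ in the middle halves of these intervals; by rescaling time, $C$ does not depend on the diffusivity. By interpolation, $y\le C\kappa^{1/6}$ at $x=3$ and $x=3L$. The weak maximum principle extends this bound to $(3,3L)\supset F_1$. For small $\kappa$, we conclude that $P\ge4/5$ on $F_1\times(0,T_*)$, so $A_1\ge40$.
\end{proof}

Lemma \ref{lem.lim} determines the constant $R$. From now on $\kappa$ is fixed, and constants may depend on it.

{\em Step 3: Homogenization.} For each $\eps$ and each finite $I$, let $u^I$ be a weak solution with the data \eqref{4.data}, provided by \cite[Theorem 1]{GeJu18}. Lemma \ref{lem.bounds} shows that, for small $t$ and uniformly in $I$,
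\begin{equation}\label{4.P}
 \theta-C_\eps t^\gamma\le P\le1+C_\eps t^\gamma.
\end{equation}

\begin{lemma}[Alternation in the full system]\label{lem.alt}
There exist $\eps>0$ and $j_0<0$ such that the following holds for all integers $I\le j\le j_0$. If $j=I$ or $A_{j-1}(u^I)\ge25$, then $A_j(u^I)\le2$ and $A_{j+1}(u^I)\ge25$.
\end{lemma}

\begin{proof}
Otherwise, the implication fails for every $\eps$ with arbitrarily negative $j$. Along a sequence $\eps\to0$, choose such $I\le j$ with $x_{j+3}\le\eps$ and, using \eqref{4.P}, with $\theta-\eps\le P\le1+\eps$ for $t\le T_*x_j^2$. We pass to the variables $x/x_j$ and $t/x_j^2$. This shifts all indices by $-j$ and replaces $E_i$ by $x_jE_i=O(\eps)$. For a subsequence, the shifted index $I-j$ is constant or tends to $-\infty$. The rescaled functions $P^\eps$, $c^\eps$, and $S^\eps=c^\eps+\eps^2\kappa P^\eps$ have square integrable gradients, because $u_0$ is bounded from below and $c-p\ge\kappa/2$. Omitting the superscript, we write \eqref{4.sys} as
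\begin{align}
 \kappa(cP)_t&=q_x,& q&=c^2P_x+\eps^2\kappa P^2c_x-cPb_2, \label{4.e1}\\
 S_t&=\eps(\eps PS_x+Z)_x,& Z&=\eps\big((c-\eps^2\kappa P)P_x-cPb_1\big). \label{4.e2}
\end{align}
We show that $P^\eps$ converges to a solution of \eqref{4.lim}.

{\em (a) Gradient bounds.} Let $\zeta=1$ on $[0,X]$ and $\zeta=0$ beyond $2X$. We apply Lemma \ref{lem.ent} in the rescaled variables with $k=\theta\eps^2\kappa$ and $w=1$. Then $\eta=O(\eps^4)$ and $\xi_i=-(p-k)+O(\eps^4)$. Furthermore, $J_1+J_2=-\eps^2q/\kappa$ and $|J_i|\le C\eps^2(|P_x|+|c_x|+1)$. Consequently,
$$
 |\xi_1J_1+\xi_2J_2|\le C\eps^4(|P_x|+\eps^2|c_x|+1).
$$
After division by $\eps^4$, Lemma \ref{lem.ent} and Young's inequality give the first of the estimates
$$
 \iint P_x^2\zeta^2\le C+C\eps^4\iint c_x^2\zeta^2,\qquad\eps^2\iint c_x^2\zeta^2\le C+C\eps^2\iint P_x^2\zeta^2,
$$
where the integrals extend over $(0,2X)\times(0,T_*)$. The second one follows by testing \eqref{4.e2} with $(S-S|_{x=0})\zeta^2$. Thus $P_x^\eps$ and $\eps c^\eps_x$ are bounded in $L^2$ on $(0,X)\times(0,T_*)$, and $Z^\eps\to0$ and $q^\eps-(c^\eps)^2P_x^\eps\to0$ in this space. For a subsequence, $q^\eps\rightharpoonup q$ in $L^2$ and $P^\eps\rightharpoonup P$ in $L^2(0,T_*;H^1(0,X))$. The limit satisfies $\theta\le P\le1$ and $P(0,t)=\theta$. Also $s^\eps\to s$ uniformly, since $s^\eps$ is bounded in $H^1$ with respect to $x$ and Lipschitz continuous in $t$.

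{\em (b) Strong convergence of $P^\eps$.} We have $c^\eps(\cdot,0)\rightharpoonup\bar c$. By \eqref{4.e2}, $c^\eps\to\bar c$ strongly in $L^2(0,T_*;H^{-1}(0,X))$, and hence $c^\eps P^\eps\rightharpoonup\bar cP$. By \eqref{4.e1} and the Aubin-Lions lemma, the latter convergence is also strong in $L^2(0,T_*;H^{-1}(0,X))$. For any test function $\varphi$,
$$
 \bar c\iint(P^\eps)^2\varphi=\iint(c^\eps P^\eps)(P^\eps\varphi)-\iint(c^\eps-\bar c)(P^\eps)^2\varphi\to\bar c\iint P^2\varphi.
$$
Thus $P^\eps\to P$ in $L^2$. Moreover, $\kappa\bar cP_t=q_x$ and $P(\cdot,0)=1$.

{\em (c) The profile of $c^\eps$.} Fix a barrier $F_i$ that is present in the limit. Let $\widehat P\ge0$ be a smooth approximation of $P$ in $L^2$, let $\widehat s=\int_0^t\widehat P\,dt'$, and set
$$
 U^\eps(x,t)=U\big(x/(\eps x_i),\widehat s(x,t)/x_i^2\big).
$$
Then $U^\eps_t=\eps^2(\widehat PU^\eps_x)_x+O(\eps)$ and $|\eps U_x^\eps|\le C+O(\eps)$, where only the $O(\eps)$ terms depend on $\widehat P$. The bounded function $e=S^\eps-U^\eps$ satisfies
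$$
 e_t=\eps\big(\eps P^\eps e_x+(P^\eps-\widehat P)\eps U_x^\eps+Z^\eps\big)_x+O(\eps).
$$
Let $\zeta$ be a cutoff with compact support in the interior of $F_i$. For small $\eps$, we have $e(\cdot,0)=\eps^2\kappa$ on this support. We test with $e\zeta^2$ and use $P^\eps\ge\theta/2$ to obtain
\begin{equation}\label{4.prof}
 \limsup_{\eps\to0}\|(c^\eps-U^\eps)\zeta\|_{L^2}\le C\|P-\widehat P\|_{L^2}.
\end{equation}

{\em (d) The limit flux.} We use oscillating test functions in the manner of Tartar \cite{Tar09}. Let $H(y,\sigma)$ be smooth and periodic in $y$ with $H_y=U^{-2}-\langle U^{-2}\rangle$. For a test function $\varphi$ supported where $\zeta=1$, let $\varphi^\eps=\eps x_iH(x/(\eps x_i),\widehat s/x_i^2)\varphi$. Then $\varphi_t^\eps=O(\eps)$, so \eqref{4.e1} gives $\iint q^\eps\varphi_x^\eps\to0$. This means that
$$
 \iint(U^\eps)^{-2}q^\eps\varphi\to\iint\langle U(\cdot,\widehat s/x_i^2)^{-2}\rangle q\varphi.
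$$
On the other hand, $P_x^\eps-(c^\eps)^{-2}q^\eps\to0$ in $L^2$, and $c^\eps,U^\eps\ge\kappa$. Using \eqref{4.prof} and letting $\widehat P\to P$, we find that
$$
 P_x=\langle U(\cdot,s/x_i^2)^{-2}\rangle q\quad\mbox{on }F_i\times(0,T_*).
$$
Outside the barriers, (c) and (d) apply with $U$ replaced by the constant $\bar c$. Hence $q=\kappa\bar cKP_x$ a.e., and $P$ solves \eqref{4.lim}.

The numbers $A_{-1}$, $A_0$, $A_1$ converge because $s^\eps\to s$ uniformly. So the limit satisfies the hypothesis of Lemma \ref{lem.lim}, and therefore $A_0\le1$ and $A_1\ge40$. For small $\eps$, it follows that $A^\eps_0\le2$ and $A^\eps_1\ge25$. This contradicts the choice of $I$ and $j$.
\end{proof}

{\em Step 4: The limit $I\to-\infty$.} Fix $\eps$ as in Lemma \ref{lem.alt}. By \eqref{4.P}, there exists $T_1\in(0,T)$ such that $\theta/2\le P\le2$ on $(0,1)\times(0,T_1)$ for all $I$. We decrease $j_0$ so that $50x_{j_0}^2\le T_1$. Applying Lemma \ref{lem.alt} successively to $j=I,I+2,I+4,\ldots$, we obtain for $I\le j\le j_0$:
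\begin{equation}\label{4.par}
 A_j(u^I)\le2\ \mbox{ if }j-I\mbox{ is even},\qquad A_j(u^I)\ge25\ \mbox{ if }j-I\mbox{ is odd}.
\end{equation}

Lemma \ref{lem.ent} with $k=\theta\eps^2\kappa$ and $w=\zeta=1$ bounds $p_x$ in $L^2((0,1)\times(0,T_1))$, uniformly in $I$. The first equation in \eqref{4.sys}, tested with $S-S|_{x=0}$, then bounds $S_x$. Thus $(u^I)$ is bounded in $L^2(0,T_1;H^1(0,1))\cap H^1(0,T_1;(H_D^1)')$ and relatively compact in $L^2(0,T_1;C([0,1]))$. Let $u^{\rm even}$ and $u^{\rm odd}$ be limits along even and odd indices $I\to-\infty$. The fluxes are linear in the gradients, and the fields converge strongly. Hence both limits are weak solutions on $(0,T_1)$ with the initial datum $u^0=u^{0,-\infty}$. The inequalities \eqref{4.par} pass to the limit, so $A_j(u^{\rm even})\ne A_j(u^{\rm odd})$ for all $j\le j_0$. The two solutions therefore differ on every interval $(0,t)$.

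It remains to continue them to $(0,T)$. For $\tau>0$, we test the $i$th equation with $(u_i^D+\tau)^{-1}-(u_i+\tau)^{-1}$. Since $u_0$ is bounded from below, Young's inequality gives
$$
 \frac{d}{dt}\int_0^1\Big(\frac{u_i}{u_i^D+\tau}-\log(u_i+\tau)\Big)dx\le C\int_0^1\big(|\pa_xu_0|^2+1\big)dx.
$$
Letting $\tau\to0$ shows that $\log u_i(\cdot,T_1)$ is integrable. Hence $u(x,T_1)\in\DD$ a.e., and \cite[Theorem 1]{GeJu18} provides the continuation. Theorem \ref{thm.non} is proved.

\begin{appendix}
\section{Convex entropies and bounds for the solvent}

Here, $n$, $d$, and $D_i$ are arbitrary. The entropies below are superpositions of positive and negative parts of affine functions, as is customary for the conservation laws introduced by Temple \cite{Tem83}. Bothe \cite{Bot26} uses closely related root variables and one-sided entropies for strong solutions of Maxwell-Stefan systems. We need them for degenerate weak solutions with drift.

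Let $D_-=\min_iD_i$, $D_+=\max_iD_i$, and $\sigma_0=1/(2D_+)$. For $u\in\overline\DD$, set
$$
 \Lambda_\sigma(u)=1-\sum_{i=1}^n\frac{u_i}{1-\sigma D_i},\qquad p(u)=\max\{\sigma\in[0,\sigma_0]:\Lambda_\sigma(u)\ge0\}.
$$
The function $\sigma\mapsto\Lambda_\sigma$ is concave and nonincreasing, and $\Lambda_0=u_0$. If $p<\sigma_0$, the numbers $e_i=(1-pD_i)^{-1}=1+pD_ie_i\in[1,2]$ satisfy
\begin{equation}\label{a.id}
 \sum_ie_iu_i=1,\qquad p\sum_iD_ie_iu_i=u_0,\qquad N:=\sum_iD_ie_i^2u_i\in[D_-,2D_+].
\end{equation}
In particular, $p$ is Lipschitz continuous on $\overline\DD$. If $p=\sigma_0$, then $\sum_iu_i\le1-\sigma_0D_-$. In all cases, using the concavity in $\sigma$, we find that
\begin{equation}\label{a.comp}
 \sigma_0u_0\le p\le u_0/D_-,\qquad|\Lambda_\sigma(u)|\ge D_-|\sigma-p|\quad\mbox{for }0\le\sigma\le\sigma_0.
\end{equation}
Let $k\in(0,\sigma_0]$, and let $w$ be the indicator function of a subinterval of $(0,\sigma_0)$. Define
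$$
 \eta(u)=\int_k^{p(u)}w(\sigma)\Lambda_\sigma(u)\,d\sigma\ge0,\qquad\xi_i=-\int_k^{p(u)}\frac{w(\sigma)}{1-\sigma D_i}d\sigma.
$$

\begin{lemma}[Entropy inequalities]\label{lem.ent}
Every weak solution satisfies $p=p(u)\in L^2(0,T;H^1(\Omega))$, $p=p(u^D)$ on $\Gamma_D$, and
\begin{equation}\label{a.diss}
 \sum_{i=1}^nJ_i\cdot\na\xi_i\ge w(p)\big(C^{-1}|\na p|^2-Cp^2|E|^2\big),
\end{equation}
where $C$ depends only on $D_\pm$. If all $\xi_i$ vanish on $\Gamma_D$ and $\zeta(x)$ is Lipschitz continuous, then for a.e.\ $t$,
$$
 \int_\Omega\eta(u(t))\zeta^2dx+\int_0^t\int_\Omega\sum_{i=1}^nJ_i\cdot\na(\xi_i\zeta^2)\,dxds\le\int_\Omega\eta(u^0)\zeta^2dx.
$$
\end{lemma}

\begin{proof}
For $\tau>0$, the function $(p-\tau)_+$ vanishes where $u_0\le D_-\tau$. It is therefore a Lipschitz function of $(u_0,u_0u_1,\ldots,u_0u_n)$, and the chain rule applies to it. On $\{0<p<\sigma_0\}$, differentiation of the first identity in \eqref{a.id} gives
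$$
 N\na p=-\sum_ie_i\na u_i=\na u_0-p\sum_iD_ie_i\na u_i.
$$
Thus $|\na p|\le C(|\na u_0|+|\na(u_0u)|)$. The limit $\tau\to0$ yields the regularity and the trace of $p$. The last identity and \eqref{a.id} imply that
$$
 \sum_ie_iJ_i=-\frac{u_0}{p}N\na p+u_0\sum_iD_ie_iu_iE_i,\qquad D_-\le\frac{u_0}{p}\le D_+.
$$
Since $\na\xi_i=-w(p)e_i\na p$, this proves \eqref{a.diss} on $\{0<p<\sigma_0\}$. Elsewhere, $\na p=0$ a.e.

The value $\eta(u)$ is the maximum over $p'\in[0,\sigma_0]$ of the affine functions $\int_k^{p'}w\Lambda_\sigma(u)d\sigma$, and it is attained at $p'=p(u)$. Hence $\eta$ is convex and $\xi$ is a subgradient:
$$
 \eta(u(t))-\eta(u(t-h))\le\xi(t)\cdot(u(t)-u(t-h)),
$$
where $u=u^0$ for negative times. We multiply by $\zeta^2/h$, integrate, and let $h\to0$. This is possible because $\xi_i\zeta^2\in L^2(0,T;H^1_D)$.
\end{proof}

\begin{lemma}[Bounds for the solvent]\label{lem.bounds}
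Let $u$ be a weak solution with $\|E\|_{L^\infty(0,T;L^q(\Omega))}\le M$ for some $\max\{d,2\}<q<\infty$. Let $p(u^0)$ and $p(u^D)$ take values in $[p_*,p^*]\subset(0,\sigma_0]$. Then there exist $C,\gamma>0$, depending only on $\Omega$, $\Gamma_D$, $q$, $M$, and positive bounds for $D_\pm$, such that
$$
 p_*(1-Ct^\gamma)\le p(u(t))\le p^*+Ct^\gamma,\qquad u_0(t)\ge D_-p_*2^{-1-Ct}.
$$
\end{lemma}

\begin{proof}
Let $0<k\le p_*$, $w=1_{(0,k)}$, and $y=(k-p)_+$. By \eqref{a.comp}, $\eta\ge D_-y^2/2$. Lemma \ref{lem.ent} with $\zeta=1$ gives
$$
 \sup_{(0,t)}\|y\|_{L^2}^2+\int_0^t\|\na y\|_{L^2}^2ds\le Cp_*^2\mu(k),\qquad\mu(k)=\int_0^t|\{p(s)<k\}|^{1-2/q}ds.
$$
Let $r=2+4/d-4/q>2$ and $\widehat r=r/(1-2/q)$. Since $1/r+d/(2\widehat r)=d/4$, the left-hand side controls the square of the $L^r(0,t;L^{\widehat r}(\Omega))$ norm of $y$. Hence
$$
 (k-k')\mu(k')^{1/r}\le Cp_*\mu(k)^{1/2}\quad\mbox{for }k'<k\le p_*.
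$$
De Giorgi's iteration \cite[Chapter II]{LSU68} yields the lower bound for $p$ with $\gamma=1/2-1/r$. The upper bound follows in the same way with $k\ge p^*$, $w=1_{(k,\sigma_0)}$, and $y=(p-k)_+$. Finally, the lower bound for $p$ is at most halved over time intervals of a fixed length. Iterating this and using \eqref{a.comp}, we obtain the bound for $u_0$.
\end{proof}
\end{appendix}

\begin{thebibliography}{99}

\bibitem{BBEP20} J.~Berendsen, M.~Burger, V.~Ehrlacher, and J.-F.~Pietschmann. Uniqueness of strong solutions and weak-strong stability in a system of cross-diffusion equations. {\em J. Evol. Equ.} 20 (2020), 459-483.

\bibitem{BeEy26} A.~Berrens and R.~Eymard. Convergence of a control volume finite element scheme for a cross-diffusion system modeling ion transport. arXiv:2603.12809.

\bibitem{Bot26} D.~Bothe. Global strong solutions for Maxwell-Stefan diffusion with additive friction coefficients. arXiv:2609.06732.

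\bibitem{BDPS10} M.~Burger, M.~Di Francesco, J.-F.~Pietschmann, and B.~Schlake. Nonlinear cross-diffusion with size exclusion. {\em SIAM J. Math. Anal.} 42 (2010), 2842-2871.

\bibitem{BSW12} M.~Burger, B.~Schlake, and M.-T.~Wolfram. Nonlinear Poisson-Nernst-Planck equations for ion flux through confined geometries. {\em Nonlinearity} 25 (2012), 961-990.

\bibitem{CHM24} C.~Canc\`es, M.~Herda, and A.~Massimini. Convergence and long-time behavior of finite volumes for a generalized Poisson-Nernst-Planck system with cross-diffusion and size exclusion. arXiv:2411.11583.

\bibitem{CJSY26} J.~A.~Carrillo, A.~J\"ungel, J.~Skrzeczkowski, and Y.~Yao. Non-uniqueness of weak solutions to cross-diffusion systems with advection. arXiv:2606.25783.

\bibitem{ChJu18} X.~Chen and A.~J\"ungel. A note on the uniqueness of weak solutions to a class of cross-diffusion systems. {\em J. Evol. Equ.} 18 (2018), 805-820.

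\bibitem{DoZh15} H.~Dong and H.~Zhang. Schauder estimates for higher-order parabolic systems with time irregular coefficients. {\em Calc. Var. Partial Differential Equations} 54 (2015), 47-74.

\bibitem{EHR15} M.~Egert, R.~Haller-Dintelmann, and J.~Rehberg. Hardy's inequality for functions vanishing on a part of the boundary. {\em Potential Anal.} 43 (2015), 49-78.

\bibitem{ElPa26} C.~Elbar and G.~Parker. Interfaces and non-uniqueness in a cross-diffusion system with independent drifts. arXiv:2606.25781.

\bibitem{ElRe15} A.~F.~M.~ter Elst and J.~Rehberg. H\"older estimates for second-order operators on domains with rough boundary. {\em Adv. Differential Equations} 20 (2015), 299-360.

\bibitem{Gaj94} H.~Gajewski. On a variant of monotonicity and its application to differential equations. {\em Nonlinear Anal.} 22 (1994), 73-80.

\bibitem{GeJu18} A.~Gerstenmayer and A.~J\"ungel. Analysis of a degenerate parabolic cross-diffusion system for ion transport. {\em J. Math. Anal. Appl.} 461 (2018), 523-543. arXiv:1706.07261.

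\bibitem{HeJu25} M.~Heitzinger and A.~J\"ungel. Weak-strong uniqueness for general cross-diffusion systems with volume filling. arXiv:2509.25978.

\bibitem{HoBu22} K.~Hopf and M.~Burger. On multi-species diffusion with size exclusion. {\em Nonlinear Anal.} 224 (2022), 113092.

\bibitem{JuMa23} A.~J\"ungel and A.~Massimini. Analysis of a Poisson-Nernst-Planck-Fermi system for charge transport in ion channels. arXiv:2305.15286.

\bibitem{LSU68} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov, and N.~N.~Ural'ceva. {\em Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., Providence, 1968.

\bibitem{Lie96} G.~M.~Lieberman. {\em Second Order Parabolic Differential Equations}. World Scientific, Singapore, 1996.

\bibitem{Tar09} L.~Tartar. {\em The General Theory of Homogenization}. Springer, Berlin, 2009.

\bibitem{Tem83} B.~Temple. Systems of conservation laws with invariant submanifolds. {\em Trans. Amer. Math. Soc.} 280 (1983), 781-795.

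\bibitem{ZaJu17} N.~Zamponi and A.~J\"ungel. Analysis of degenerate cross-diffusion population models with volume filling. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 1-29.

\end{thebibliography}

\end{document}
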